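# An adjunction formula for antisymplectic involutions, and the conjecture of Flapan–Macrì–O'Grady–Saccà

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the canonical class of the fixed locus of any antisymplectic involution of a manifold of $K3^{[n]}$-type that acts by $-1$ on the discriminant group. We deduce, in every dimension and for both divisibilities, the conjecture of Flapan, Macrì, O'Grady and Saccà that the positive fixed component attached to a polarization of square 2 has ample canonical bundle. We also compute all Betti numbers of their Fano manifolds of index 3, and show that these have Picard number one and are of K3 type in every dimension.

## 1. Introduction

Let $X$ be a hyper-Kähler manifold of $K3^{[n]}$-type, $n\ge2$, with Beauville–Bogomolov form $q$. The fixed locus of an antisymplectic involution $\iota$ of $X$ is a smooth Lagrangian. For K3 surfaces, Nikulin read off the fixed curve from the invariant lattice, and one wants to do the same in higher dimension.

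For $n=2$, Beauville [Be] computed the Chern numbers of the fixed surface, and Ohashi and Wandel [OW] studied the 19-dimensional families. The lattice-theoretic classification has since been extended to all $n$ [Jo, CCC]. Much less is known about the fixed loci.

### Previous results

An ample class $\lambda$ with $q(\lambda)=2$ determines an antisymplectic involution $\iota_\lambda$, acting on $H^2$ by $x\mapsto -x+q(x,\lambda)\lambda$. These involutions have 20 moduli, the largest possible number. The divisibility of $\lambda$ is 1 or 2, and the second case requires $4\mid n$. Flapan, Macrì, O'Grady and Saccà proved the following [FMOS1, FMOS2].

* If $\operatorname{div}\lambda=1$, the fixed locus is a connected manifold $F_+$.
* If $\operatorname{div}\lambda=2$, it has two components $F_+$ and $F_-$, and $F_-$ is Fano with $K_{F_-}=-3\lambda$. For $n=4$, $F_-$ is a cubic fourfold.

They conjecture that $K_{F_+}$ is always ample, and more precisely a positive rational multiple of $\lambda$ [FMOS2, §1.3]. This was known for double planes, for double EPW sextics ($n=2$), and for $n=4$ in divisibility 2, which is one of the two main theorems of [FMOS2].

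They also expect the Hodge structure of $F_-$ to be closely related to that of $X$. Beyond the cubic fourfold, Zuliani [Zu] treated $n=8$. He computed the Hodge numbers, and showed that $F_-$ has Picard number one and is of K3 type.

### New results

**Theorem A.** *Let $\iota$ be an antisymplectic involution of $X$ that has a fixed point and acts by $-1$ on the discriminant group of $H^2(X,\mathbb Z)$. Let $r$ be the rank of $H^2(X,\mathbb Z)^\iota$. Then there is a class $w\in H^2(X,\mathbb Z)^\iota$ with*
$$q(w)=20-2r$$
*such that every component $F$ of the fixed locus satisfies $K_F=\pm w|_F$ in $H^2(F,\mathbb Q)$. The sign may depend on $F$.*

For $n=2$ the discriminant group is $\mathbb Z/2$, so the hypothesis on it is automatic.

**Theorem B.** *For every $n\geq 2$ and both divisibilities, $K_{F_+}=3\lambda|_{F_+}$ in $H^2(F_+,\mathbb Q)$. In particular $K_{F_+}$ is ample, and the conjecture of Flapan–Macrì–O'Grady–Saccà holds.*

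Now write $F_k$ for the Fano component $F_-$ when $n=4k$, and let $F_0$ be a point. Let $M_k$ be the $4k$-dimensional moduli space of stable sheaves on $\mathbb P^2$ with rank 2, $c_1=-1$ and $c_2=k+1$. Put $P(Y)=\sum_i b_{2i}(Y)x^i$.

**Theorem C.** *The odd Betti numbers of $F_k$ vanish, and*
$$\sum_{k\ge0}P(F_k)t^k=\Big(\sum_{k\ge0}P(M_k)t^k\Big)\prod_{m\ge1}\frac{(1-x^{2m-1}t^m)(1-x^{2m+1}t^m)}{(1-x^{2m}t^m)^{20}}.\tag{1}$$
*For $k\ge1$, $F_k$ has Picard number one, and there is an isomorphism of Hodge structures*
$$H^4(F_k,\mathbb Q)\cong H^2(X,\mathbb Q)_{\rm prim}(-1)\oplus\mathbb Q(-2)^{\oplus\min(k,2)}.$$

The series for $M_k$ is known in closed form; see (8). The first cases of (1) are below. The second row agrees with [Zu].

| $\dim F_k$ | $b_0,b_2,b_4,\dots$ up to the middle degree |
|---|---|
| 4 | 1, 1, 23 |
| 8 | 1, 1, 24, 24, 299 |
| 12 | 1, 1, 24, 25, 323, 324, 2854 |

### Method

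After a deformation, $X$ is a moduli space of complexes on a K3 surface $S$, and $\iota$ comes from a duality of $D^b(S)$. Fixed points are then objects with a symmetric or skew bilinear form. The Lefschetz formula for the swap of $S\times S$ expresses $K_F$ through the second Adams operation of the universal object. This is linear in the universal object, and Theorem A follows.

For Theorems B and C we rotate the complex structure, so that the fixed locus becomes the real locus of a moduli space of sheaves.

Several ideas come from elsewhere. The lifting argument in §2 adapts that of Huybrechts [Hu] for symplectic automorphisms. Explicit dualities inducing involutions appear in [FMOS1, FMP]. The class $u$ of §3 and the formula for its square are modelled on crosscap states in orientifold theory [BH]. The rotation is Donaldson's trick; see [FJM].

## 2. The involution comes from a duality

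Let $S$ be a projective K3 surface. We write $\widetilde H(S)$ for its Mukai lattice, with pairing $(x,y)=-\int x^\vee y$. For an object $\mathcal E$ on $S\times B$, with projection $p$ to $B$, put
$$\Theta_{\mathcal E}(x)=p_*\big(\operatorname{ch}(\mathcal E^\vee)\sqrt{\operatorname{td}_S}\;x\big)\in H^*(B,\mathbb Q).$$
If the members of $\mathcal E$ have Mukai vector $v$, the degree 0 part is $-(v,x)$. For $x\in v^\perp$, the degree 2 part defines the Mukai map $\theta$ to $H^2$ of the moduli space.

We use four known facts.

**(a)** [Ma1, Theorem 1.3 and §9] There is a primitive embedding of $H^2(X,\mathbb Z)$ in the abstract Mukai lattice $\widetilde\Lambda$, canonical up to $O(\widetilde\Lambda)$. Its orthogonal complement is $\mathbb Zv$ with $v^2=2n-2$, and we declare $v$ to be of type $(1,1)$. For moduli spaces the embedding is $\theta^{-1}$. A Hodge isometry $H^2(X,\mathbb Z)\to H^2(X',\mathbb Z)$ that extends to the Mukai lattices and sends an ample class to an ample class comes from an isomorphism. Moreover $\operatorname{Aut}X$ acts faithfully on $H^2$.

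**(b)** [BM2, Theorem 12.1; BHT] If $a\in\widetilde\Lambda$ is a nonzero algebraic class with $a^2\ge-2$ and $0\le(a,v)\le v^2/2$, then no ample class of $X$ is orthogonal to $a$.

**(c)** [Br, Theorem 1.1] Consider the complexified algebraic classes $\Omega$ whose real and imaginary parts span a positively oriented positive plane orthogonal to no algebraic $(-2)$-class. The component $\operatorname{Stab}^\dagger(S)$ is a Galois covering of this set, via the central charge $Z=(\Omega,\cdot)$. The cohomologically trivial autoequivalences preserving $\operatorname{Stab}^\dagger(S)$ act freely and form the deck group. Every orientation-preserving Hodge isometry of $\widetilde H(S)$ comes from an autoequivalence preserving $\operatorname{Stab}^\dagger(S)$ [Ha, Proposition 7.9].

**(d)** [BM1] Let $v$ be primitive with $v^2=2n-2$. Suppose $\sigma\in\operatorname{Stab}^\dagger(S)$ has no strictly semistable object of class $v$. Then $M_\sigma(v)$ is of $K3^{[n]}$-type, $\theta$ is a Hodge isometry, and $\theta(\operatorname{Im}(\Omega/Z(v)))$ is ample up to sign.

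Let $(X,\iota)$ be as in Theorem A. Then $X$ is projective, and the local deformation space of the pair is open in the period domain of the anti-invariant lattice [Be, Jo]. Rational positive planes are dense in that domain, and Theorem A is invariant under deformation. **We may therefore assume that $X$ has Picard number 21.**

The hypothesis on the discriminant group says that $\iota^*$ extends to an involution $g$ of $\widetilde\Lambda$ with $gv=-v$. The algebraic part of $\widetilde\Lambda$ is indefinite of rank 22, and its discriminant group has at most two generators. So it contains a hyperbolic plane [Ni, Corollary 1.13.5]. By surjectivity of the period map, we may identify $\widetilde\Lambda=\widetilde H(S)$ for a projective K3 surface $S$.

Let $\tau$ be the swap of $S\times S$.

**Proposition 2.1.** *There are $\sigma\in\operatorname{Stab}^\dagger(S)$, an isomorphism $X\cong M_\sigma(v)$, and a $\tau$-equivariant complex $\mathcal P$ on $S\times S$ with the following properties. The functor $D(E)=\Phi_{\mathcal P}(E^\vee)$ is an anti-autoequivalence, it acts on $\widetilde H(S)$ by $D_*=-g$, and $\iota[E]=[DE]$.*

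*Proof.* Choose an invariant ample class $A$. By (b), no algebraic $(-2)$-class is orthogonal to both $A$ and $v$. Hence, for one choice of sign, $\Omega=\pm A+iv$ is the central charge of some $\sigma\in\operatorname{Stab}^\dagger(S)$.

A strictly semistable object of class $v$ would have a stable factor whose class $a$ satisfies $a^2\geq-2$, $(a,A)=0$ and $0<(a,v)\le v^2/2$. This contradicts (b). So (d) and (a) give an isomorphism $X\cong M_\sigma(v)$ inducing $\pm\theta$. We take the objects of $M_\sigma(v)$ to have phase $1/2$.

An anti-autoequivalence $D$ acts on stability conditions. If $E$ is semistable of phase $\phi$, one declares $DE$ semistable of phase $1-\phi$, with central charge $-\overline{Z(E)}$. The derived dual $\mathbb D$ preserves $\operatorname{Stab}^\dagger(S)$. Indeed, it preserves the connected set $U(S)$ of [Br, §§10–11], where all skyscraper sheaves are stable of the same phase.

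Both $\mathbb D_*$ and $-g$ reverse the orientation of positive 4-spaces. By (c), some anti-autoequivalence $D$ preserves $\operatorname{Stab}^\dagger(S)$ and has $D_*=-g$. Since $Z(-gx)=-\overline{Z(x)}$, the conditions $D\sigma$ and $\sigma$ have the same central charge. After composing $D$ with a deck transformation, we have $D\sigma=\sigma$. Then $D^2$ is a deck transformation with a fixed point, so $D^2\cong\mathrm{id}$.

Applied to families, $D$ defines an involution of $M_\sigma(v)$. It transforms the component of $v(\mathcal E)$ in $H^*(S)\otimes H^2(B)$ by $D_*\otimes(-1)$. So this involution acts on $H^2=v^\perp$ by $g$, and it equals $\iota$.

By Orlov's theorem, $D=\Phi_{\mathcal P}\circ\mathbb D$ for a unique $\mathcal P$. We have
$$\operatorname{RHom}(E',DE)=\operatorname{RHom}(E\boxtimes E',\mathcal P).\tag{2}$$
Since $D^2\cong \mathrm{id}$, there are functorial isomorphisms $\operatorname{Hom}(E',DE)\cong\operatorname{Hom}(E,DE')$. Hence $\Phi_{\mathcal P}\cong\Phi_{\tau^*\mathcal P}$, and so $\tau^*\mathcal P\cong\mathcal P$. The kernel of an equivalence is simple and $H^2(\mathbb Z/2,\mathbb C^*)=0$, so $\mathcal P$ admits a linearization [Pl, Lemma 1]. ∎

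## 3. Proof of Theorem A

### 3.1. The Lefschetz formula

For an equivariant complex $G=G^+\oplus G^-$ on a space with trivial $\tau$-action, put $\operatorname{ch}_\tau G=\operatorname{ch}G^+-\operatorname{ch}G^-$. Let $\psi$ be the ring automorphism of even cohomology that multiplies $H^{2j}$ by $2^j$. Then $\operatorname{ch}_\tau(E\otimes E)=\psi(\operatorname{ch}E)$.

The fixed locus of $\tau$ is the diagonal $\Delta$, and $\tau$ acts by $-1$ on its conormal bundle $\Omega_S$. The local factor in the Lefschetz–Riemann–Roch theorem [BFQ] is therefore
$$\frac{\operatorname{td}_S}{\operatorname{ch}(\mathcal O\oplus\Omega^1\oplus\Omega^2)}=\frac{1+2\,\mathrm{pt}}{4-24\,\mathrm{pt}}=\tfrac14\psi(\operatorname{td}_S).$$
For $B$ smooth projective and $G$ equivariant on $S\times S\times B$, the theorem reads
$$\operatorname{ch}_\tau(Rp_*G)=\tfrac14\,p_*\big(\operatorname{ch}_\tau(G|_{\Delta\times B})\,\psi(\operatorname{td}_S)\big).\tag{3}$$
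All restrictions are derived. Note that $p_*\psi=4\psi p_*$ on $S\times B$.

Define the algebraic class
$$u=\sqrt{\operatorname{td}_S}\cdot\psi^{-1}\operatorname{ch}_\tau(\mathcal P|_\Delta)\in\widetilde H(S)_{\mathbb Q}.$$
For $\mathcal E$ on $S\times B$, let $V_{\mathcal E}=Rp_*R\mathcal Hom(\mathcal E\boxtimes_B\mathcal E,\mathcal P)$. Formula (3) gives
$$\operatorname{ch}_\tau V_{\mathcal E}=\psi\big(\Theta_{\mathcal E}(u)\big).\tag{4}$$
Write $\operatorname{str}$ for the alternating sum of traces. Taking $B$ to be a point in (4), and $G=\mathcal P^\vee\otimes\mathcal P$ in (3), we get
$$\operatorname{str}\big(\tau\mid\operatorname{Ext}^*(E\boxtimes E,\mathcal P)\big)=-(v(E),u),\qquad \operatorname{str}\big(\tau\mid\operatorname{Ext}^*(\mathcal P,\mathcal P)\big)=-u^2.\tag{5}$$

The class $u$ is integral. This is clear in degree 0. In degree 2 it holds because $c_1(\mathcal P)$ is symmetric, so that $c_1(\mathcal P|_\Delta)$ is divisible by 2. In degree 4 it then follows from (5) with $E=\mathcal O_S$.

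### 3.2. The action at a fixed point

Let $[E]\in X$ be fixed by $\iota$. By (2), $\operatorname{Hom}(E\boxtimes E,\mathcal P)$ is spanned by an element $f$ corresponding to an isomorphism $E\cong DE$. Write $\tau f=\varepsilon f$ with $\varepsilon=\pm1$.

For $a\in\operatorname{Ext}^i(E,E)$, put $a_1=a\boxtimes1$ and $a_2=1\boxtimes a$. The map $a\mapsto fa_2$ is an isomorphism onto $\operatorname{Ext}^i(E\boxtimes E,\mathcal P)$ by (2). By symmetry, so is $a\mapsto fa_1$.

**Lemma 3.1.** *Under $a\mapsto fa_1$, the swap $\tau$ acts by $\varepsilon$ on $\operatorname{Hom}(E,E)$, by $-\varepsilon\,d\iota$ on $\operatorname{Ext}^1(E,E)=T_{[E]}X$, and by $-\varepsilon$ on $\operatorname{Ext}^2(E,E)$.*

*Proof.* Let $a\in\operatorname{Ext}^1(E,E)$ and put $a'=d\iota(a)$. The corresponding first-order deformations satisfy $E_{a'}\cong D(E_a)$. So $f$ extends to their relative exterior product, whose Kodaira–Spencer class is $a_1+a'_2$. Hence $f(a_1+a'_2)=0$.

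Replacing $a$ by $a'$ gives $fa_2=-fa'_1$. Therefore
$$\tau(fa_1)=\varepsilon fa_2=-\varepsilon fa'_1.$$

Let $b$ be a second class of degree one. Classes of degree one on different factors anticommute, so
$$\tau(fa_1b_1)=\varepsilon fa_2b_2=-\varepsilon fa'_1b_2=\varepsilon fb_2a'_1=-\varepsilon fb'_1a'_1.$$
The Yoneda product on $\operatorname{Ext}^1(E,E)$ is Mukai's symplectic form, and $\iota$ is antisymplectic. Thus $b'a'=-ba=ab$. Such products span $\operatorname{Ext}^2(E,E)$. ∎

Let $F$ be a component of the fixed locus. Choose a Brauer–Severi variety $B\to F$ over which a universal object $\mathcal E$ exists. Pullback to $B$ is injective on rational cohomology.

The fibres of $V_{\mathcal E}$ have cohomology of constant dimensions $1,2n,1$. Its cohomology sheaves are therefore locally free, and composition identifies them with
$$L,\qquad L\otimes T_X,\qquad L$$
for a line bundle $L$. The eigenbundles of $d\iota$ are $T_F$ and $N_F\cong\Omega_F$. By Lemma 3.1,
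$$\operatorname{ch}_\tau V_{\mathcal E}=\varepsilon\,e^{c_1(L)}\big(\operatorname{ch}T_F-\operatorname{ch}\Omega_F\big).$$
Comparing with (4) in degrees 0 and 2 gives
$$(u,v)=0,\qquad K_F=-\varepsilon\,\theta(u)|_F.\tag{6}$$

Set $w=\theta(u)$. The next two lemmas complete the proof of Theorem A.

### 3.3. Invariance and square of $u$

**Lemma 3.2.** *We have $gu=u$.*

*Proof.* The anti-autoequivalence $\Psi(G)=\Phi_{\mathcal P\boxtimes\mathcal P}(G^\vee)$ of $D^b(S\times S)$ is naturally $\tau$-equivariant. It satisfies $\Psi(E\boxtimes E)=DE\boxtimes DE$ equivariantly.

Since $\mathcal P$ is symmetric, $\Psi(\mathcal P)$ is the kernel of $\Phi_{\mathcal P}\Phi_{\mathcal P^\vee}\Phi_{\mathcal P}=\Phi_{\mathcal P}[-2]$. So $\Psi(\mathcal P)\cong\mathcal P[-2]\otimes\chi$ for a character $\chi$ of $\langle\tau\rangle$.

The swap acts trivially on the holomorphic volume form of $S\times S$. Applying $\Psi$ and Serre duality therefore gives isomorphisms of representations
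$$\operatorname{Ext}^j(DE\boxtimes DE,\mathcal P)\otimes\chi\cong\operatorname{Ext}^{2-j}(E\boxtimes E,\mathcal P)^\vee$$
for every $E\in D^b(S)$.

Take $[E]$ fixed by $\iota$ and $j=0$. Lemma 3.1 shows that $\chi$ is the sign character. Then (5) gives $(D_*x,u)=-(x,u)$ for all algebraic $x$. Since $u$ is algebraic and $D_*=-g$, we get $gu=u$. ∎

**Lemma 3.3.** *We have $u^2=20-2r$.*

*Proof.* As $\mathcal P$ is the kernel of an equivalence, $\operatorname{Ext}^i(\mathcal P,\mathcal P)\cong HH^i(S)$. These spaces have dimensions $1,0,22,0,1$. The swap acts trivially in degree 0, and hence in degree 4 by Serre duality. By (5), it suffices to show that its trace in degree 2 is $2r-22$.

Put $Y=S\times S$. Use the Todd-twisted Hochschild–Kostant–Rosenberg isomorphism to identify $HH^2(Y)$ with $HT^2(Y)=\bigoplus_{i+j=2}H^i(\wedge^jT_Y)$. The kernel of the obstruction map $HH^2(Y)\to\operatorname{Ext}^2(\mathcal P,\mathcal P)$ annihilates the Mukai vector $v(\mathcal P)$ under contraction. This is a standard consequence of [CRV]; see [Bec, Ma3]. Both the obstruction map and the contraction are $\tau$-equivariant. Hence
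$$W=HT^2(Y)\,\lrcorner\,v(\mathcal P)\subset H^*(Y,\mathbb C)$$
is a subquotient of the representation $\operatorname{Ext}^2(\mathcal P,\mathcal P)$.

Use the Mukai pairing to identify $H^*(Y,\mathbb C)$ with $\operatorname{End}\widetilde H(S)_{\mathbb C}$. Then $\tau$ becomes the adjoint, and by (2) the class $v(\mathcal P)$ becomes $-D_*=g$.

Let $\bar\eta$ span $H^{0,2}(S)$. The space $HT^2(S)$ acts on $\widetilde H(S)_{\mathbb C}$ as the 22-dimensional space of skew operators
$$\mathfrak n=\{\bar\eta\wedge x: x\in\widetilde H^{1,1}(S)\},\qquad(\bar\eta\wedge x)(y)=(\bar\eta,y)x-(x,y)\bar\eta .$$
Now $HT^2(Y)=HT^2(S)^{\oplus2}$, and $g$ normalizes $\mathfrak n$. Thus
$$W=\{bg-ga: a,b\in\mathfrak n\}=\mathfrak n g.$$
This has dimension 22, so $W\cong\operatorname{Ext}^2(\mathcal P,\mathcal P)$ as representations.

Finally $g\bar\eta=-\bar\eta$, so the adjoint of $(\bar\eta\wedge x)g$ is
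$$-g(\bar\eta\wedge x)=(\bar\eta\wedge gx)g.$$
The trace of $\tau$ on $W$ is therefore the trace of $g$ on $\widetilde H^{1,1}(S)$, which is $r-(22-r)$. ∎

**Remark.** The hypothesis on the discriminant group cannot be dropped. Take the natural involution on $S^{[n]}$, where $(S,h)$ is a double plane with ramification curve $C$. Here $r=2$, and the invariant classes $h,\delta$ restrict to independent classes on the fixed component $C^{(n)}$. Its canonical class is the restriction of $3h-\delta$, which has square $20-2n$. This equals $20-2r$ only for $n=2$.

## 4. Real models and the proof of Theorem B

### 4.1. One K3 surface with two complex structures

Choose $h,y$ spanning a primitive sublattice of the K3 lattice, with $h^2=y^2=2$ and $h\cdot y=-1$. Put $l=h+2y$. Then
$$l^2=6,\qquad l\cdot h=0,\qquad l\equiv h \pmod 2.$$
Let $b$ be a very general real vector of square 6 orthogonal to $h$ and $y$.

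From now on, $S$ is the K3 surface with period $l+ib$. It has $\operatorname{Pic}S=\mathbb Zh$, and we may take $h$ ample. So $S$ is a double plane $\pi:S\to\mathbb P^2$. Let $c$ be the covering involution and $C$ its fixed curve, which we identify with the smooth branch sextic.

The Ricci-flat metric with Kähler class $\sqrt3h$ is $c$-invariant. Let $S'$ be the same Riemannian manifold, with the parallel complex structure whose Kähler class is $l$. Then $\operatorname{Pic}S'=\mathbb Zl$, and $c$ is antiholomorphic on $S'$. So $S'$ is a real projective K3 surface with real locus $C$.

Let $M(v)$ be the moduli space of stable sheaves on $S'$, for $v=(1,0,1-n)$ or $v=(2,l,s)$. For these vectors, semistability implies slope stability. The map $E\mapsto c^*\overline E$ is a real structure $c_M$ on $M(v)$.

**Proposition 4.1.** *Suppose $v^2>0$. A hyper-Kähler rotation turns $(M(v),c_M)$ into a pair $(X,\iota_\lambda)$ with $q(\lambda)=2$. The divisibility of $\lambda$ is 2 exactly when $v=(2,l,s)$ with $s$ even.*

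*Proof.* Conjugation multiplies $\operatorname{ch}_j$ by $(-1)^j$. Hence
$$c_M^*\theta(x_0,x_2,x_4)=\theta(-x_0,c^*x_2,-x_4).$$
The invariant lattice is thus generated by $\theta(0,h,0)$, of square 2.

Take the Ricci-flat metric of an anti-invariant Kähler class, so that $c_M$ is an isometry. Scale the symplectic form $\eta$ so that $c_M^*\eta=\bar\eta$. Pass to the complex structure whose Kähler form is proportional to $\operatorname{Re}\eta$. There $c_M$ is holomorphic and antisymplectic. The new Kähler class is invariant, so one of the classes $\lambda=\pm\theta(0,h,0)$ is ample, and $c_M=\iota_\lambda$.

Since the Mukai lattice is unimodular, $(0,h,0)$ pairs evenly with $v^\perp$ if and only if $(0,h,0)\equiv v\pmod 2$. ∎

For given $n$ and divisibility, the moduli space of pairs $(X,\lambda)$ of square 2 is connected [Ap]. So the pair $(X,\operatorname{Fix}\iota_\lambda)$ is always diffeomorphic to $(M(v),M(v)(\mathbb R))$, where

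* $v=(1,0,1-n)$ in divisibility 1;
* $v=v_k:=(2,l,2-2k)$ in divisibility 2, with $n=4k$.

A stable sheaf fixed by $c_M$ has an antilinear automorphism $j$ covering $c$, unique up to a scalar. We can normalize it so that $j^2=\pm1$. We call the sheaf *real* or *quaternionic* according to this sign, which is locally constant on $M(v)(\mathbb R)$.

### 4.2. The sign of the canonical class

**Lemma 4.2.** *$F_+$ is not simply connected. In divisibility 2, it consists of real sheaves.*

*Proof.* We construct a real morphism $\mathbb P^1\to M(v)$, for the standard real structure on $\mathbb P^1$, and a real line bundle on $M(v)$ of odd degree on it. The real part of this bundle is then nontrivial on the loop $\mathbb P^1(\mathbb R)$. So the component containing the loop is not simply connected. Fano manifolds are simply connected, so this component is $F_+$.

In divisibility 1, take the subschemes consisting of $n-2$ fixed distinct points of $C$ and a varying subscheme of length two at another point of $C$. The bundle $\det\mathcal O^{[n]}$ has degree $-1$ on this curve.

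In divisibility 2, the space $M(2,l,3-2k)$ has a real point $G$, by Proposition 4.1 and the case of divisibility 1. Since $\chi(G)=5-2k$ is odd, $G$ is not quaternionic. Choose $p\in C$ at which $G$ is locally free. The kernels of the surjections $G\to\mathbb C_p$ give a real morphism $\mathbb P^1\to M(v_k)$, and its real points are real sheaves.

The class $x=(1,0,k-1)$ lies in $v_k^\perp$. The family has K-class $G-\mathbb C_p\boxtimes\mathcal O(1)$, so $\theta(x)$ has degree $\pm1$ on the curve. Finally $c_M^*\theta(x)=-\theta(x)$, so the line bundle with class $\theta(x)$ is isomorphic to its conjugate. It is real because $M(v_k)$ has a real point. ∎

*Proof of Theorem B.* The involution $\iota_\lambda$ acts by $-1$ on the discriminant group, and $r=1$. Theorem A gives $w\in\mathbb Z\lambda$ with $q(w)=18$. Hence $K_{F_+}=\pm3\lambda|_{F_+}$. With the minus sign, $F_+$ would be Fano and hence simply connected. This contradicts Lemma 4.2. ∎

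## 5. Proof of Theorem C

Let $Q_k\subset M(v_k)(\mathbb R)$ be the quaternionic locus. We will map it onto the Uhlenbeck space
$$U_k=\bigsqcup_{i=0}^kN_i\times\operatorname{Sym}^{k-i}\mathbb P^2 ,$$
where $N_i\subset M_i$ is the locally free locus. This is an irreducible projective variety, and there is a birational morphism $\rho:M_k\to U_k$ [Li].

The fibres of $\rho$ are products of punctual Quot schemes $\mathrm{Quot}_m$. Here $\mathrm{Quot}_m$ parametrizes the length $m$ quotients of $\mathcal O^{2}$ supported at one point. It is irreducible of dimension $2m-1$ [Ba, Theorem 2.2].

Let $\mathrm{Quot}_{2m}^j$ be the fixed locus in $\mathrm{Quot}_{2m}$ of the quaternionic structure $j(f_1,f_2)=(-\bar f_2,\bar f_1)$. The bar conjugates the coefficients of a power series.

### 5.1. The map to the Uhlenbeck space

**Proposition 5.1.** *The Fano component is $Q_k$. There is a continuous surjection $f:Q_k\to U_k$ whose fibre over $(E_0,\sum m_ay_a)$ is*
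$$\prod_{y_a\notin C}\mathrm{Quot}_{m_a}\times\prod_{y_a\in C}\mathrm{Quot}^j_{2m_a}.\tag{7}$$
*Partition $U_k$ according to the multiplicities of the points on and off $C$. Then $f$ is a fibre bundle over each stratum.*

*Proof.* We use Donaldson's theorem [DK, Chapter 6]. Since $S$ is simply connected and $h\equiv l\pmod 2$, it gives bijections between the isomorphism classes of:

1. stable rank 2 bundles on $S$ with $c_1=-h$;
2. anti-self-dual $SO(3)$-connections with $w_2\equiv h$;
3. stable rank 2 bundles on $S'$ with $c_1=l$.

The bijections preserve $4c_2-c_1^2$. There are no reducible connections, since $h$ and $l$ generate the Picard groups.

Call a connection *special* if $c$ has a lift preserving it that is the identity over $C$.

On $S$, this means that the bundle has a $c$-linearization acting by scalars over $C$. Since $C$ is connected, this holds exactly when the bundle is $\pi^*E_0$ for a stable bundle $E_0$ with $c_1=-1$. The bundle $E_0$ is unique, because $\pi_*\pi^*E_0=E_0\oplus E_0(-3)$.

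On $S'$, a lift of $c$ corresponds to an antiunitary $j$ with $j^2=\pm1$. At $p\in C$, conjugation by $j$ is trivial on $\mathfrak{su}(E_p)$ exactly when $j^2=-1$. So special connections correspond to quaternionic bundles. Comparing $4c_2-c_1^2=8i+6$ on both sides identifies $N_i$ with the set of quaternionic bundles of class $v_i$.

Let $\mathcal I$ be the Uhlenbeck space of ideal anti-self-dual connections on our Riemannian manifold. For both complex structures, the map from the Gieseker space to $\mathcal I$ is continuous [Li, Mo]. It sends $E$ to $E^{\vee\vee}$ together with the cycle of $E^{\vee\vee}/E$. Pullback by $\pi$ therefore gives a continuous map $M_k\to\mathcal I$. It descends to a continuous injection of the compact space $U_k$. The image consists of the special connections with cycles pulled back from $\mathbb P^2$.

If $E\in Q_k$, then $E^{\vee\vee}$ is quaternionic. The cycle of $E^{\vee\vee}/E$ is $c$-invariant. Its multiplicities on $C$ are even, because the stalks there are quaternionic vector spaces. So the map $Q_k\to\mathcal I$ lands in $U_k$, and this defines $f$.

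A fibre of $f$ consists of the $j$-invariant subsheaves of a fixed quaternionic bundle with prescribed colengths. At a pair $\{p,c(p)\}$ off $C$, such a subsheaf is determined by its stalk at $p$. At $p\in C$, real coordinates and a frame $(e,je)$ put $j$ in the standard form. This gives (7). These choices can be made continuously, locally along a stratum, which gives local triviality.

All the fibres (7) are nonempty. So $Q_k$ is a nonempty union of components of the real locus. It is disjoint from $F_+$ by Lemma 4.2, and hence equals $F_-$. ∎

### 5.2. Betti numbers

Put $\mathcal A=Rf_*\mathbb Q[4k]$. The complex codimension of the stratum through $(E_0,\sum m_ay_a)$ is
$$\sum_{y_a\notin C}(4m_a-2)+\sum_{y_a\in C}(4m_a-1).$$
This number bounds the real dimension of the fibre (7). Indeed, $\mathrm{Quot}^j_{2m}$ is the real locus of a variety of complex dimension $4m-1$. So $\mathcal A$ satisfies the support condition. It is also Verdier self-dual, because $Q_k$ is a compact oriented manifold of dimension $8k$. Hence **$\mathcal A$ is a perverse sheaf on $U_k$.**

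The map $f$ is not algebraic, so we find the composition factors of $\mathcal A$ directly.

For a partition $\mu=(1^{\alpha_1}2^{\alpha_2}\cdots)$ with $|\mu|\le k$, let $\ell(\mu)$ be its number of parts. Addition of cycles gives a finite map
$$a_\mu:U_{k-|\mu|}\times\prod_m\operatorname{Sym}^{\alpha_m}\mathbb P^2\longrightarrow U_k,$$
birational onto its image [Ba, Proposition 3.5].

Let $\mathcal L$ be the anti-invariant summand of $\pi_*\mathbb Q_S$. It has rank one off $C$ and vanishes on $C$. For $\mathcal M=\mathbb Q$ or $\mathcal M=\mathcal L$, put
$$\mathcal A_\mu(\mathcal M)=a_{\mu*}\Big(IC_{U_{k-|\mu|}}\boxtimes\big(\boxtimes_m\operatorname{Sym}^{\alpha_m}\mathcal M\big)[2\ell(\mu)]\Big),$$
where $\operatorname{Sym}^\alpha\mathcal M$ is the external symmetric power. Each of these is the intersection complex of a rank one local system, so it is simple. By [Ba, Corollaries 3.4 and 3.6],
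$$R\rho_*\mathbb Q[4k]=\bigoplus_\mu\mathcal A_\mu(\mathbb Q).\tag{$*$}$$

**Proposition 5.2.** *The composition factors of $\mathcal A$ are the $\mathcal A_\mu(\mathcal L)$ with $|\mu|\leq k$, each occurring once.*

*Proof.* We first show that each of them occurs. Let $Y_\mu$ be the stratum with multiplicities $\mu$ and no point on $C$, and let $d$ be its dimension. The sheaf $\mathcal H^{-d}(\mathcal A)|_{Y_\mu}$ is the top cohomology of the fibres $\prod\mathrm{Quot}_{m_a}$, so it has rank one.

Choosing a preimage in $S'$ of each $y_a$ gives the fibre a complex structure, and hence gives a generator. Permuting the points preserves this generator. Changing one preimage conjugates the complex structure on a factor of odd dimension $2m_a-1$, and so changes the sign of the generator. The local system is therefore the one that defines $\mathcal A_\mu(\mathcal L)$.

On the open complement of $\overline{Y_\mu}\setminus Y_\mu$, the natural map $\mathcal A\to\mathcal H^{-d}(\mathcal A)|_{Y_\mu}[d]$ is an epimorphism of perverse sheaves [BBD, §1.4]. Hence $\mathcal A_\mu(\mathcal L)$ is a composition factor of $\mathcal A$.

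To exclude other factors, we compare Euler characteristics of stalks. This suffices, because a nonzero semisimple perverse sheaf has nonzero Euler characteristic at a general point of any component of its support.

Fix $E_0$ and distinct points $y_a$. Let the $m_a$ vary, with $k$ varying accordingly, and record the stalk Euler characteristics at $(E_0,\sum m_ay_a)$ as the coefficients of $\prod z_a^{m_a}$. Let $I$ be the resulting series for $IC_{U_k}$. Let $p(z)=\prod_{m\geq 1}(1-z^m)^{-1}$, the series of Euler characteristics of punctual Hilbert schemes.

The fixed points of the diagonal torus on $\mathrm{Quot}_m$ are pairs of ideals, so $\sum\chi(\mathrm{Quot}_m)z^m=p(z)^2$. Thus $(*)$ gives $\prod p(z_a)^2=I\cdot\prod p(z_a)$, that is, $I=\prod p(z_a)$. Since $\mathcal L$ vanishes on $C$, the series for $\bigoplus\mathcal A_\mu(\mathcal L)$ is
$$I\cdot\prod_{y_a\notin C}p(z_a)=\prod_{y_a\notin C}p(z_a)^2\prod_{y_a\in C}p(z_a).$$

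The circle $\operatorname{diag}(e^{i\phi},e^{-i\phi})$ commutes with $j$. Its fixed points on $\mathrm{Quot}^j_{2m}$ are the submodules $J\oplus\bar J$, with $J$ a punctual ideal of colength $m$. Hence $\sum\chi(\mathrm{Quot}^j_{2m})z^m=p(z)$. By (7), the series for $\mathcal A$ is the same as the one just displayed. ∎

The cohomology $H^*(\mathbb P^2,\mathcal L)$ is the anti-invariant part $H^-\subset H^2(S,\mathbb Q)$. It has dimension 21 and lies in degree 2. The intersection cohomology of $U_i$ is a summand of $H^*(M_i)$, so it lies in even degrees [Yo].

Thus every $\mathcal A_\mu(\mathcal L)$ has cohomology only in even degrees. The long exact sequences of a composition series of $\mathcal A$ therefore break into short ones. So $F_k$ has no odd rational cohomology. Writing $IP$ for the intersection Poincaré polynomial, we get
$$\sum_k P(F_k)t^k=\Big(\sum_k IP(U_k)t^k\Big)\prod_m(1-x^{2m}t^m)^{-21}.$$
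In the same way, $(*)$ gives
$$\sum_k P(M_k)t^k=\Big(\sum_k IP(U_k)t^k\Big)\prod_m\prod_{e=-1}^{1}(1-x^{2m+e}t^m)^{-1}.$$
Dividing the two identities proves (1).

Yoshioka's formula [Yo] is
$$\sum_kP(M_k)t^k=\frac{\displaystyle\sum_{b\ge0}\Big(\frac{x^{(b+1)(2b+1)}}{1-x^{4b+4}t^{2b+1}}-\frac{x^{b(2b+5)}}{1-x^{4b}t^{2b+1}}\Big)t^{b(b+2)}}{\displaystyle(x-1)\Big(\sum_{a\in\mathbb Z}x^{a(2a-1)}t^{a^2}\Big)\prod_{m\ge1}\prod_{e=-1}^1(1-x^{2m+e}t^m)^2}.\tag{8}$$
Modulo $x^3$, this equals $(1+2xt+3x^2(t+t^2))/(1-t)$. So (1) gives
$$\sum_kP(F_k)t^k\equiv\frac{1+xt+x^2(23t+t^2)}{1-t}\pmod{x^3}.$$
Hence $b_2(F_k)=1$ and $b_4(F_k)=22+\min(k,2)$ for all $k\ge1$. In particular $F_k$ has Picard number one.

### 5.3. The Hodge structure on $H^4$

**Lemma 5.3.** *The restriction $H^4(X,\mathbb Q)\to H^4(F_k,\mathbb Q)$ has rank at least 21.*

*Proof.* The statement is topological, so we work with $Q_k\subset M(v_k)$. The class $\kappa=\operatorname{ch}(\mathcal E)e^{-c_1(\mathcal E)/2}$ is well defined for the twisted universal sheaf. Let $\kappa_3$ be its part in $H^6$. For $\alpha\in H^-$, put
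$$\nu(\alpha)=p_*(\alpha\,\kappa_3)\in H^4(M(v_k),\mathbb Q).$$
We show that $\alpha\mapsto\nu(\alpha)|_{Q_k}$ is injective.

Fix a quaternionic bundle $G$ of class $v_{k-1}$. Let $\mathbb P(G)$ be its bundle of rank one quotients, with tautological class $\xi$. The relative tangent bundle has first Chern class $\zeta=2\xi-l$.

Two points of $\mathbb P(G)$ over distinct points $p_1,p_2$ of $S'$ define the sheaf $\ker(G\to\mathbb C_{p_1}\oplus\mathbb C_{p_2})$ in $M(v_k)$. For this family, Grothendieck–Riemann–Roch gives
$$\kappa_3=-\sum_{i=1}^2[\Gamma_i]\,(\xi_i-l/2),$$
where $\Gamma_i$ is the graph of $p_i$. So $\nu(\alpha)$ pulls back to $-\frac12(\alpha_1\zeta_1+\alpha_2\zeta_2)$.

Now restrict to the pairs $(z,jz)$ with $z\in\mathbb P(G)|_{S'\setminus C}$. These pairs map to $Q_k$. We have $c^*\alpha=-\alpha$, and $j^*\zeta=-\zeta$ because $j$ is antiholomorphic. So the class becomes $-\alpha\zeta$.

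By the Leray–Hirsch theorem, this vanishes only if $\alpha$ vanishes on $S'\setminus C$. In that case $\alpha\in\mathbb Q[C]=\mathbb Qh$, and hence $\alpha=0$. ∎

Let $T=H^2(X,\mathbb Q)_{\rm prim}=\lambda^\perp$, of dimension 22. For $n\ge4$ there is a decomposition of Hodge structures
$$H^4(X,\mathbb Q)\cong\operatorname{Sym}^2H^2(X,\mathbb Q)\oplus H^2(X,\mathbb Q)(-1)\oplus\mathbb Q(-2).$$
It is a decomposition of $\mathfrak{so}(H^2)$-modules, so it remains one of Hodge structures under parallel transport [Ma2, GKLR]. Splitting off $\lambda$ gives
$$H^4(X,\mathbb Q)\cong\operatorname{Sym}^2_0T\oplus T(-1)^{\oplus2}\oplus\mathbb Q(-2)^{\oplus4},$$
where the traceless part $\operatorname{Sym}^2_0T$ has dimension 252.

For very general $(X,\lambda)$, the Hodge group of $T$ is $SO(T)$. Then $T$ and $\operatorname{Sym}^2_0T$ are irreducible. The latter restricts to zero on $F_k$, since $b_4(F_k)\le24$. By Lemma 5.3, one copy of $T(-1)$ must inject into $H^4(F_k,\mathbb Q)$.

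The cokernel of this injection has dimension $\min(k,2)$. The Hodge class $\lambda^2|_{F_k}$ is nonzero in it, because $T$ contains no nonzero Hodge class. A rational Hodge structure of rank one is of Tate type, so the whole cokernel has type $(2,2)$.

Injectivity and Hodge numbers are constant in families, so both statements hold for every $(X,\lambda)$. Polarizable Hodge structures are semisimple, which gives the stated decomposition of $H^4(F_k,\mathbb Q)$. This completes the proof of Theorem C. ∎
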